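\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title{\bf Exact dyons and their charges at finite noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the charges of dyons in noncommutative Yang-Mills-Higgs theory without expanding in the noncommutativity parameter $\theta$. For gauge group $U(N)$ and any pattern of symmetry breaking, we prove that the magnetic charges of every finite-energy configuration approaching the Higgs vacuum are integers. They are given by the spectral flow of the Higgs field along the commutative axis. No field equation or rate of decay is assumed. For $U(2)$, we prove that the deformed Nahm construction gives nonsingular dyons of finite energy and magnetic charge exactly $4\pi k/e$, for every $k$ and every $\theta$. Canonical quantization then yields Witten's formula, with no $\theta$ correction, for each unbroken $U(1)$ and in every magnetic sector.
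\end{abstract}

\section{Introduction}

In the presence of a CP violating vacuum angle $\vartheta$, a dyon \cite{JZ} of magnetic charge $M=4\pi k/e$ has electric charge \cite{Witten}
\be
Q=e\Big(n+\frac{\vartheta k}{2\pi}\Big),\qquad n\in\mathbb Z. \label{witten}
\ee
Two ingredients enter this formula. One is a Noether argument relating $Q$ to $M$. The other is the quantization of $M$, which comes from the topology of the sphere at infinity.

Gauge theories on a space with $[x_i,x_j]=i\theta_{ij}$ have a second source of CP violation \cite{SJ}, and Cieri and Schaposnik \cite{CS} asked whether it also shifts $Q$. Starting from the monopole of \cite{HHM,GH}, they built the $k=1$ dyon of the $U(2)$ theory as a power series in $\theta$, explicit through second order. They read off its charges from the fall-off of each order, extended the Noether argument, and recovered (\ref{witten}).

Such a series does not decide what happens at finite $\theta$. With $v$ the vector boson mass, the parameter $\theta v^2$ may be large, and there are configurations with no commutative limit \cite{GN2}. Possible corrections to $M$ were already considered in \cite{HH}. It was argued there, and in \cite{Bak}, that they are absent because the fields should vary slowly at large distances. The brane picture of \cite{HH} supports this conclusion. As for solutions, the deformed Nahm equations and their reduction to the ordinary ones are known for all $k$ \cite{Bak,GN1,GM}. The exact $k=1$ monopole was found by Gross and Nekrasov \cite{GN2}, and a Riemann-Hilbert formulation was given in \cite{LP} and solved for $k=1$. To our knowledge, it has not been proved that $M$ is quantized for general configurations, nor that Nahm data of arbitrary rank give fields with finite energy and the expected vacuum and charge.

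We prove both statements, for every constant spatial $\theta_{ij}\neq0$. In section 2 we show that in the $U(N)$ theory the magnetic charges count the eigenvalues of the Higgs operator that pass from one vacuum value to another along the commutative axis. In section 3 we show that the Nahm data of every ordinary $SU(2)$ BPS monopole give exact noncommutative $U(2)$ dyons, and we compute their charges and mass. In section 4 we deduce the $U(N)$ form of (\ref{witten}). The first two results are theorems on classical fields. The third uses canonical quantization in the same sense as \cite{Witten,CS}.

Several related results should be mentioned. In ordinary space, integrality for finite-energy $SU(2)$ fields is due to Groisser \cite{Groisser}. For noncommutative vortices, a relation between the charge and the index of the Higgs field is discussed in \cite{JMW}. The charge of noncommutative ADHM instantons was computed in \cite{CKT,Sako}. Our configuration space and gauge group follow Harvey's proposal \cite{Harvey}.

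\section{The magnetic charge and the Bogomol'nyi bound at finite $\theta$}

After a rotation, $[\hat x_1,\hat x_2]=i\theta$ with $\theta>0$, and $z=x_3$ is central. The Weyl map turns $U(N)$ fields into $z$-dependent operators on $\cF\otimes\mathbb C^N$, where $\cF$ is the Fock space. The Moyal product becomes the operator product, and ${\rm tr}\int d^2x$ becomes $2\pi\theta\Tr$. For $b=1,2$,
\be
\partial_bX=i[p_b,X],\qquad p_1=\hat x_2/\theta,\quad p_2=-\hat x_1/\theta .
\ee
Derivatives are understood through matrix elements between Fock basis states, and as distributions in $z$. We absorb the coupling $e$ into the fields and put
\[
D_\mu X=\partial_\mu X-i[A_\mu,X],\qquad
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-i[A_\mu,A_\nu],
\]
with $E_i=F_{0i}$ and $B_i=\frac12\epsilon_{ijl}F_{jl}$. In terms of
$\langle U,V\rangle=2\pi\theta\int dz\,\Tr U_iV_i$, the energy in the Prasad-Sommerfield limit is
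\be
\mathcal E=\frac1{e^2}\Big(\langle E,E\rangle+\langle B,B\rangle+\langle D_0\Phi,D_0\Phi\rangle+\langle D\Phi,D\Phi\rangle\Big). \label{energy}
\ee
We denote the operator norm by $\|\cdot\|$ and the Schatten norms by $\|\cdot\|_p$. We write HS for Hilbert-Schmidt, and $X\in L^2$ if $\int dz\,\|X\|_2^2<\infty$.

A field vanishes at spatial infinity when it is a norm-continuous family of compact operators whose norm tends to zero as $|z|\to\infty$. We write $X\approx Y$ if $X-Y$ has this property. The relation is preserved under multiplication by bounded continuous families.

Let $v_1<\dots<v_r$ be the distinct vacuum eigenvalues of $\Phi$, with any multiplicities. We call a configuration {\it admissible} if, in the gauge $A_3=0$,
\begin{itemize}
\item[(a)] $A_1,A_2,\Phi$ are bounded self-adjoint operators for each $z$, norm-continuous in $z$;
\item[(b)] the energy (\ref{energy}) is finite;
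\item[(c)] $\prod_a(\Phi-v_a)\approx0$.
\end{itemize}
The model of \cite{CS} has $N=2$ and vacuum eigenvalues $\pm v/2$, with $v=ev_0$. There (c) is the usual boundary condition $\Phi^2\to v^2/4$. By (c), outside any neighbourhood of the $v_a$ the operator $\Phi(z)$ has only finitely many eigenvalues, counted with multiplicity, and it has none for large $|z|$.

\subsection*{Definition of the charges}

The charges will be defined by the integrals $\langle B,Df(\Phi)\rangle$ and $\langle E,Df(\Phi)\rangle$, with $f$ a smooth real function. The choice $f(\Phi)=\Phi$ is the one in \cite{CS}. Since $\Phi$ is bounded, we may take $f(\lambda)=\int dt\,\hat f(t)e^{it\lambda}$ of compact support. Then
\be
D_if(\Phi)=i\int dt\,\hat f(t)\int_0^td\tau\;e^{i\tau\Phi}(D_i\Phi)\,e^{i(t-\tau)\Phi}. \label{chain}
\ee
Left and right multiplication by $\Phi$ are commuting self-adjoint maps on HS operators, and (\ref{chain}) applies to $D_i\Phi$ the divided difference of $f$ at these maps. Hence
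\be
\|D_if(\Phi)\|_2\le\sup|f'|\;\|D_i\Phi\|_2 , \label{lip}
\ee
and the integrals converge absolutely.

\medskip\noindent{\bf Lemma.} {\it Let $V_i\in L^2$. If $\langle V,Df(\Phi)\rangle=0$ whenever $f$ vanishes near all the $v_a$, then $\langle V,Df(\Phi)\rangle$ depends only on the values $f(v_a)$.}

\medskip\noindent{\it Proof.} Suppose that all $f(v_a)=0$. Put $f_\epsilon(\lambda)=f(\lambda)\sum_a\beta((\lambda-v_a)/\epsilon)$, where $\beta$ is a bump function equal to 1 near 0. By hypothesis, $\langle V,Df(\Phi)\rangle=\langle V,Df_\epsilon(\Phi)\rangle$. Since $f_\epsilon'=O(1)$, the fields $Df_\epsilon(\Phi)$ are bounded in $L^2$. Since $f_\epsilon=O(\epsilon)$, integration by parts shows that their pairing with any finite matrix, smooth and compactly supported in $z$, tends to zero. Such matrices are dense in $L^2$, so $Df_\epsilon(\Phi)\to0$ weakly. \hfill$\square$

\subsection*{Magnetic charge as spectral flow}

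Fields in $L^2$ need not have a flux through any surface, so we cannot appeal to the sphere at infinity. We use three identities instead. For a projector $P$ with $D_bP$ HS, define
\be
\omega(P)=i\Tr P[D_1P,D_2P].
\ee
This is a gauge covariant form of Connes' expression for the Chern number \cite{Connes}.

Let $K=\kappa(\Phi)$, with $\kappa$ smooth and vanishing near the $v_a$, so that $K(z)$ has finite rank. Let $P=P_\mu(z)$ be the spectral projector of $\Phi(z)$ on $(\mu,\infty)$. The first two identities are
\be
\frac d{dz}\Tr B_3K=\Tr B_iD_iK,\qquad
\frac d{dz}\,\omega(P)=-\Tr B_iD_iP . \label{laws}
\ee
The second holds on any interval of $z$ where $\mu$ is not in the spectrum. Both are proved in the Appendix, as identities of distributions. The right-hand sides are locally integrable, so $\Tr B_3K$ and $\omega(P)$ agree almost everywhere with absolutely continuous functions, with which we identify them.

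The third identity has no commutative counterpart. Let $\mu<\mu'$ lie between the same two consecutive $v_a$ and outside the spectrum. Then $\rho=P_\mu-P_{\mu'}$ has finite rank, and for almost every $z$
\be
\omega(P_\mu)-\omega(P_{\mu'})=-\Tr\rho B_3-\frac1\theta\Tr\rho . \label{jump}
\ee
To prove it, put $\Pi_b=p_b-A_b$, so that $D_bX=i[\Pi_b,X]$. The definition of $B_3$ reads
\be
(\Pi_1u',\Pi_2u)-(\Pi_2u',\Pi_1u)=i\,\big(u',(\theta^{-1}+B_3)u\big). \label{ccr}
\ee
This extends from finite Fock vectors to $\cD={\rm Dom}\,p_1\cap{\rm Dom}\,p_2$. A bounded operator with bounded $D_b$ derivatives preserves $\cD$. In particular, the range of $\rho$ lies in $\cD$.

Let $X,Y$ be mutually orthogonal projectors with HS derivatives. The blocks $X\Pi_bY=-iX(D_bY)Y$ are HS, and
\[
t(X,Y)=i\Tr\,(X\Pi_1Y\Pi_2X-X\Pi_2Y\Pi_1X)
\]
is antisymmetric and additive in each argument. Since $\omega(X)=t(X,1-X)$, it follows that $\omega(X+Y)=\omega(X)+\omega(Y)$. The left side of (\ref{jump}) is therefore $\omega(\rho)=t(\rho,1-\rho)$. By (\ref{ccr}),
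\[
t(\rho,1-\rho)=-\Tr\rho(\theta^{-1}+B_3)-i\Tr\,[\rho\Pi_1\rho,\rho\Pi_2\rho].
\]
The last term is the trace of a commutator of finite matrices and vanishes. This proves (\ref{jump}).

Now fix $a$ and $\mu\in(v_a,v_{a+1})$. Let $g_a$ be a smooth function equal to 0 near $v_1,\dots,v_a$ and to 1 near $v_{a+1},\dots,v_r$. By (a), (c) and compactness, there are points $-\infty=z_0<z_1<\dots<z_\ell=\infty$ and levels $\mu_j\in(v_a,v_{a+1})$, with $\mu_1=\mu_\ell=\mu$, such that $\mu_j$ avoids the spectrum of $\Phi(z)$ for $z$ in a neighbourhood of $[z_{j-1},z_j]$. The integer
\be
\nu_a=\sum_{j=1}^{\ell-1}\Tr\big(P_{\mu_j}(z_j)-P_{\mu_{j+1}}(z_j)\big) \label{sf}
\ee
is the net number of eigenvalues that cross $\mu$ downwards as $z$ increases. Up to sign, it is the spectral flow as defined in \cite{Phillips}.

On the $j$th interval put
\[
K_j=g_a(\Phi)-P_{\mu_j},\qquad h_j=\Tr B_3K_j-\omega(P_{\mu_j}).
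\]
Locally in $z$, $K_j$ is of the form $\kappa(\Phi)$ above, so (\ref{laws}) gives $h_j'=\Tr B_iD_ig_a(\Phi)$. On the overlap of consecutive intervals, (\ref{jump}) gives
\[
h_j-h_{j+1}=\theta^{-1}\Tr(P_{\mu_j}-P_{\mu_{j+1}}).
\]
For large $|z|$ we have $K_j=0$ and $|h_j|\le2\|D_1g_a(\Phi)\|_2\|D_2g_a(\Phi)\|_2$. Thus $h_1$ and $h_\ell$ are integrable and have integrable derivatives, so they tend to zero at infinity. Integrating over $z$, only the jumps survive:
\be
\langle B,Dg_a(\Phi)\rangle=2\pi\theta\sum_{j=1}^{\ell-1}(h_j-h_{j+1})(z_j)=2\pi\nu_a .
\ee
The parameter $\theta$ has cancelled.

If $f$ vanishes near the $v_a$, then $f(\Phi)$ has compact support in $z$, and $\langle B,Df(\Phi)\rangle=0$ by the first of (\ref{laws}). So the Lemma applies to $V=B$. At the points $v_a$, an arbitrary $f$ agrees with $f(v_1)+\sum_a(f(v_{a+1})-f(v_a))g_a$. We have thus proved the following.

\medskip\noindent{\bf Theorem 1.} {\it For every $\theta>0$, every admissible $U(N)$ configuration and every smooth $f$,
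\be
\langle B,Df(\Phi)\rangle=2\pi\sum_{a=1}^rf(v_a)\,m_a,\qquad m_a=\nu_{a-1}-\nu_a\in\mathbb Z, \label{main}
\ee
where $\nu_0=\nu_r=0$. In particular $\sum_am_a=0$.}

\medskip
For $U(2)$ there is a single integer $\nu=\nu_1$, and the charges of \cite{CS} are
\be
Q=\frac2{ev}\langle E,D\Phi\rangle,\qquad M=\frac2{ev}\langle B,D\Phi\rangle=\frac{4\pi\nu}e . \label{QM}
\ee
Completing squares in (\ref{energy}) in the usual way \cite{Coleman} gives $\mathcal E\ge v_0(Q\sin\alpha+M\cos\alpha)$ for all $\alpha$. Every admissible configuration therefore obeys
\be
\mathcal E\ge v_0\sqrt{Q^2+(4\pi\nu/e)^2}, \label{bound}
\ee
with equality when
\be
E_i=\sin\alpha\,D_i\Phi,\qquad B_i=\cos\alpha\,D_i\Phi,\qquad D_0\Phi=0 . \label{bps}
\ee
We show next that the bound is attained in every sector with $\nu\ne0$.

\section{Exact dyon solutions of arbitrary magnetic charge}

Nahm data of rank $k$ are Hermitian $k\times k$ matrices $T_i(s)$, analytic on $I=(-v/2,v/2)$, such that
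\be
T_l'=i\epsilon_{ijl}T_iT_j,\qquad T_i(-s)=T_i(s)^T .
\ee
At each end of $I$ they have at most simple poles, whose residues form an irreducible representation of $su(2)$. Such data exist for all $k$. Take spin $(k-1)/2$ matrices $J_i$ with $J_1,J_2$ real. The familiar axially symmetric example is
\[
T_b=\frac\pi v\sec\Big(\frac{\pi s}v\Big)J_b,\qquad T_3=-\frac\pi v\tan\Big(\frac{\pi s}v\Big)J_3 .
\]

The subscript $c$ will mark commutative objects. For $x\in\mathbb R^3$, let $\Delta_c(x)=\partial_s+\sigma_i(T_i-x_i)$ act in $L^2(I;\mathbb C^{2k})$ with Dirichlet domain $H^1_0$. Let $P_c(x)$ be the projector on $\ker\Delta_c^\dagger$. We use the following part of the Nahm-Hitchin theorem \cite{Hitchin}. {\it The projector $P_c$ has rank 2. In a smooth orthonormal frame $\Psi_c$ of its range, the eigenvalues of $\Phi_c=\Psi_c^\dagger s\Psi_c$ tend to $\pm v/2$ at infinity, and the resulting map $S^2\to S^2$ has degree $\pm k$.}

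The deformed operator of \cite{Bak,GN1} acts in $L^2(I;\mathbb C^{2k})\otimes\cF$. It is
\be
\Delta=\partial_s+\sigma_iY_i,\qquad Y_b=T_b-\hat x_b,\quad Y_3=T_3-\theta s-z .
\ee
We shall control its zero modes at fixed $\theta$ by comparing them with those of $\Delta_c$. Below, $C$ denotes constants that may depend on $\theta$ and on the data, but not on position. We write $\jx=(1+|x|^2)^{1/2}$.

\subsection*{Comparison with the commutative zero modes}

Since $Y_l'=i\epsilon_{ijl}Y_iY_j$, one has
\be
\|\Delta u\|^2=\|\partial_su\|^2+\sum_i\|Y_iu\|^2 \label{weitz}
\ee
for smooth $u$ with compact support in $I$ and finitely many Fock components. The poles are simple, so Hardy's inequality gives $\|u\|+\|T_iu\|\le C\|\partial_su\|$. Then (\ref{weitz}) also controls $\|\hat x_bu\|$ and $\|zu\|$, and we obtain
\be
C^{-1}\|H^{1/2}u\|\le\|\Delta u\|\le C\|H^{1/2}u\|, \label{coercive}
\ee
where
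\[
H=-\partial_s^2+w^2,\qquad w^2=1+\hat x_1^2+\hat x_2^2+z^2,
\]
with Dirichlet conditions in $s$. Hence $\Delta$ is closed and injective on ${\rm Dom}\,H^{1/2}$, and has closed range. The operator $G=(\Delta^\dagger\Delta)^{-1}$ commutes with the $\sigma_i$ and satisfies $G\le CH^{-1}$. The projector on $\ker\Delta^\dagger$ is
\be
\cP=1-\Delta G\Delta^\dagger .
\ee
A translation changes $\Delta$ by a constant matrix. So $\cP$ has bounded derivatives of all orders, and
\be
\partial_i\cP=\Delta G\sigma_i\cP+{\rm h.c.} \label{dP}
\ee
Since $(\Delta G)^\dagger\Delta G=G$, and $H^{-1}$ is compact with norm at most $(1+z^2)^{-1}$, we also have $\Delta G\approx0$.

The same argument shows that $G_c=(\Delta_c^\dagger\Delta_c)^{-1}$ is compact, with $\|G_c\|\le C\jx^{-2}$. Put $R_c=G_c\Delta_c^\dagger$. Then $\Delta_cR_c=1-P_c$, $R_cR_c^\dagger=G_c$ and $\partial_iR_c=R_c\sigma_iR_c-G_c\sigma_iP_c$. Therefore $R_c$ and $\partial_iR_c$ are compact, $R_c$ is uniformly bounded into $H^1_0$, and
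\be
\|R_c\|+\|\partial_iR_c\|+\|\partial_iP_c\|\le C\jx^{-1}. \label{cbounds}
\ee

To pass from functions of $x=(\xi,z)$ to operators we use coherent states, $(\hat x_1+i\hat x_2)|\xi\rangle=(\xi_1+i\xi_2)|\xi\rangle$. For a bounded, uniformly continuous, operator-valued function $f$ we set
\be
\Op(f)=\int\frac{d^2\xi}{2\pi\theta}\,f(\xi,z)\otimes|\xi\rangle\langle\xi| .
\ee
This map preserves adjoints, positivity and the unit, and $\|\Op(f)\|\le\sup\|f\|$. We need the following standard properties (cf.~\cite{BC}), whose proofs are recalled in the Appendix.
\begin{itemize}
\item[(i)] If $f$ has compact values and tends to zero at infinity, then $\Op(f)\approx0$.
\item[(ii)] If $g$ has compact values and $\sup_{|y|\le1}\|g(x+y)-g(x)\|\to0$ at infinity, then $\Op(f)\Op(g)\approx\Op(fg)$.
\item[(iii)] $\Op(f)$ has bounded $\partial_1,\partial_2$ derivatives of all orders. If $\|f\|\le C\jx^{-1}$, then $w\Op(f)$ is bounded uniformly in $z$.
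\item[(iv)] With $\cR f=\frac12(\sigma_1+i\sigma_2)(\partial_1-i\partial_2)f-s\sigma_3f$,
\[
\Delta\Op(f)=\Op(\Delta_cf+\theta\cR f),\qquad
\Delta^\dagger\Op(f)=\Op(\Delta_c^\dagger f+\theta\cR f).
\]
We use the first formula for $f=R_c$ and the second for $f=P_c$.
\end{itemize}

Since $\cP\Delta=0$ and $\Delta_c^\dagger P_c=0$, property (iv) gives two exact relations:
\begin{align}
\cP\,(1-\Op(P_c))&=-\theta\,\cP\Op(\cR R_c), \label{e1}\\
(1-\cP)\Op(P_c)&=\theta\,\Delta G\Op(\cR P_c). \label{e2}
\end{align}
The right side of (\ref{e1}) vanishes at infinity by (\ref{cbounds}) and (i). That of (\ref{e2}) does so because $\Delta G\approx0$. Subtracting, we find
\be
\cP\approx\Op(P_c) \label{compare}
\ee
however large $\theta$ is.

\subsection*{The solution and its energy}

Choose $\Psi_c$ by parallel transport along rays from the origin. The curvature of $P_c$ is $O(\jx^{-2})$, so in this gauge
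\[
|A_c(x)|\le C\int_0^1\frac{t|x|\,dt}{1+t^2|x|^2}\longrightarrow0\qquad(|x|\to\infty).
\]
Hence $\partial_i\Psi_c=(\partial_iP_c)\Psi_c-i\Psi_cA_{c,i}$ tends to zero, and (ii) applies to $\Psi_c$ and $\Psi_c^\dagger$. With $S=\Op(\Psi_c)$ we get
\be
S^\dagger S\approx1,\qquad SS^\dagger\approx\cP,\qquad S^\dagger sS\approx\Op(\Phi_c). \label{S}
\ee
For large $z$, therefore, $V=\cP S$ is an isomorphism from $\cF\otimes\mathbb C^2$ onto $\ker\Delta^\dagger$. At one such $z$ set $\Psi=V(V^\dagger V)^{-1/2}$, and extend $\Psi$ to all $z$ by solving $\partial_z\Psi=[\partial_z\cP,\cP]\Psi$. Then
\be
\Psi^\dagger\Psi=1,\qquad\Psi\Psi^\dagger=\cP ,
\ee
so the frame is both normalized and complete. By (iii) and the smoothness of $\cP$, all derivatives of $\Psi$ are bounded, locally uniformly in $z$. The $U(2)$ fields
\be
A_i=i\Psi^\dagger\partial_i\Psi,\qquad\Phi=\Psi^\dagger s\Psi \label{solution}
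\ee
are thus nonsingular. They have $A_3=0$ and satisfy (a).

The usual Nahm algebra is now justified. From (\ref{dP}) and $\Delta^\dagger s\Psi=-\Psi$,
\[
(1-\cP)\partial_i\Psi=\Delta G\sigma_i\Psi,\qquad(1-\cP)s\Psi=-\Delta G\Psi .
\]
Insert these into $F_{ij}=i\,\partial_i\Psi^\dagger(1-\cP)\partial_j\Psi-(i\leftrightarrow j)$ and $D_i\Phi=\partial_i\Psi^\dagger(1-\cP)s\Psi+{\rm h.c.}$ The result is
\be
B_i=D_i\Phi=-2\Psi^\dagger\sigma_iG\Psi . \label{mono}
\ee

To verify (b), note that H\"older's inequality gives
\[
\|B_i\|_2\le2\|G^{1/2}\cP\|_4^2\le C\|H^{-1/2}\cP\|_4^2 .
\]
The adjoint of (\ref{e1}) reads $\cP=O\cP+\Op(f)\cP$, where $O=\Op(P_c)$ and $\|f\|\le C\jx^{-1}$. We have $0\le O\le1$, and the partial trace of $O$ over $L^2(I;\mathbb C^{2k})$ is $\Op({\rm tr}\,P_c)=2$. Hence
\[
\|H^{-1/2}O\|_4^4\le\|Ow^{-2}O\|_2^2\le\Tr\,(w^{-2}Ow^{-2})=2\Tr_\cF w^{-4}.
\]
For the other term, (iii) and the fact that $(-\partial_s^2)^{-2}$ has finite trace on $L^2(I)$ give
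\[
\|H^{-1/2}\Op(f)\|_4^4\le C\Tr\,(H^{-2}w^{-4})\le C\Tr_\cF w^{-4}.
\]
Altogether,
\be
\|B_i(z)\|_2^2\le C\sum_{n\ge0}\frac1{(1+z^2+\theta(2n+1))^2}\le\frac C{1+z^2},
\ee
and the energy is finite.

To verify (c), put $\Omega=\Psi^\dagger S$. By (\ref{S}),
\be
\Omega^\dagger\Omega\approx1,\qquad\Omega\Omega^\dagger\approx1,\qquad\Omega^\dagger\Phi\,\Omega\approx\Op(\Phi_c). \label{Omega}
\ee
Properties (i) and (ii) then give $\Phi^2\approx\Omega\Op(\Phi_c^2)\Omega^\dagger\approx v^2/4$. The solution is admissible.

\subsection*{The charges}

It remains to compute $\nu$. The count (\ref{sf}) makes sense for any continuous self-adjoint family $Z$ with $Z^2\approx v^2/4$. It is additive under direct sums and invariant under homotopies of such families that are continuous uniformly in $z$ \cite{Phillips}. In particular, $Z\approx Z'$ implies $\nu(Z)=\nu(Z')$.

Let $r_t$ be the $2\times2$ rotation by an angle $t\in[0,\pi/2]$, and put
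\[
\Omega_t={\rm diag}(\Omega,1)\;r_t\;{\rm diag}(1,\Omega^\dagger)\;r_t^{-1}.
\]
By (\ref{Omega}), $\Omega_t^\dagger\,{\rm diag}(\Phi,v/2)\,\Omega_t$ is an allowed homotopy. Up to $\approx$, it joins ${\rm diag}(\Op(\Phi_c),v/2)$ to ${\rm diag}(\Phi,v/2)$. Thus $\nu(\Phi)=\nu(\Op(\Phi_c))$.

In our gauge the radial derivative of $\Phi_c$ equals its covariant radial derivative, which is $O(\jx^{-2})$ by the commutative form of (\ref{mono}). So $\Phi_c$ converges uniformly along rays to a continuous map $S^2\to S^2$ of degree $\pm k$. Such maps are classified up to homotopy by their degree. Extend a homotopy inwards with the factor $|x|/\jx$. By (i) and (ii), $\nu(\Op(\Phi_c))=\pm\nu(\Op(\phi_k))$, where
\be
\phi_k=\frac v{2\jx}\begin{pmatrix}z&|\xi|e^{-ik\gamma}\\ |\xi|e^{ik\gamma}&-z\end{pmatrix},\qquad\xi_1+i\xi_2=|\xi|e^{i\gamma}.
\ee

The angular integration shows that $\Op(\phi_k)$ is block diagonal in the Fock basis. For each $n\ge0$ there is a $2\times2$ block on $|n+k,\uparrow\rangle$, $|n,\downarrow\rangle$. Its diagonal entries are positive multiples of $z$ and $-z$, and its off-diagonal entries are nonzero. Its determinant is therefore always negative, and it has no zero crossing. The remaining $k$ states $|n,\uparrow\rangle$, $n<k$, are eigenvectors, with eigenvalues that are positive multiples of $z$. Each crosses zero once. Hence $|\nu(\Phi)|=k$. Finally, (\ref{main}) and (\ref{mono}) give $2\pi v\nu=\langle B,B\rangle\ge0$, so $\nu=k$.

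The sign can be checked directly for $k=1$ and $T_i=0$, which is the monopole of \cite{GN2}. The zero mode $e^{-\theta s^2/2-zs}|0,\uparrow\rangle$ is alone in its angular momentum sector, so it gives an eigenvector of $\Phi$. The eigenvalue is the mean of $s$ with weight $e^{-\theta s^2-2zs}$ on $I$. It decreases from $v/2$ to $-v/2$, as required.

Dyons follow by the standard rescaling. For $|\alpha|<\pi/2$, let $(A_i,\hat\Phi)$ be the solution (\ref{solution}) with $v$ replaced by $v\cos\alpha$, and set
\be
\Phi=\hat\Phi/\cos\alpha,\qquad A_0=-\sin\alpha\,\Phi . \label{dyon}
\ee
These static fields satisfy (\ref{bps}), and Gauss's law follows from $D_iB_i=0$. We have proved:

\medskip\noindent{\bf Theorem 2.} {\it Let $\theta>0$, $k\ge1$ and $|\alpha|<\pi/2$. For any rank $k$ Nahm data on an interval of length $v\cos\alpha$, the fields (\ref{solution}), (\ref{dyon}) are a nonsingular admissible $U(2)$ solution of (\ref{bps}), with
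\be
M=\frac{4\pi k}e,\qquad Q=\frac{4\pi k}e\tan\alpha,\qquad\mathcal E=v_0\sqrt{Q^2+M^2}.
\ee}
Reversing the sign of $\Phi$ at fixed $A_\mu$ gives the solutions with $M<0$.

\section{The Noether charges and the Witten effect}

We return to general admissible $U(N)$ fields and include the vacuum angle:
\[
L=\frac1{e^2}\Big(\langle E,E\rangle-\langle B,B\rangle+\langle D_0\Phi,D_0\Phi\rangle-\langle D\Phi,D\Phi\rangle\Big)-\frac\vartheta{4\pi^2}\langle E,B\rangle .
\]
A Higgs potential with minima at the $v_a$ may be added without affecting what follows. The momentum conjugate to $A_i$ and Gauss's law are
\be
\varpi_i=\frac2{e^2}E_i-\frac\vartheta{4\pi^2}B_i,\qquad D_iE_i=i[\Phi,D_0\Phi].
\ee

Suppose that $f$ vanishes near the $v_a$. Then $f(\Phi)$ has compact support in $z$ and lies in $L^2$ together with its covariant derivatives. By the cutoff argument of the Appendix it may be used as a test function in Gauss's law. It commutes with $\Phi$, so $\langle E,Df(\Phi)\rangle=0$. The Lemma therefore applies to $V=E$, and there are numbers $q_a$ such that, for all smooth $f$,
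\be
\frac2{e^2}\langle E,Df(\Phi)\rangle=\sum_af(v_a)\,q_a,\qquad\sum_aq_a=0 . \label{qa}
\ee
These are the electric charges, in units of $e$, under the $U(1)$ factors of the unbroken group. For $U(2)$, comparison with (\ref{QM}) gives $Q=eq_2$.

Let $f_a$ equal 1 near $v_a$ and 0 near the other vacuum values. The $a$th $U(1)$ acts through the gauge transformations $U_t=\exp(itf_a(\Phi))$. They leave $\Phi$ fixed, so they form a one-parameter group, with $\delta A_i=D_if_a(\Phi)$. By (\ref{main}) and (\ref{qa}), the Noether charge is exactly
\be
\mathcal N_a=\langle\varpi,Df_a(\Phi)\rangle=q_a-\frac\vartheta{2\pi}m_a . \label{noether}
\ee

The operator $U_{2\pi}-1$ has finite rank and vanishes for large $|z|$. So $U_{2\pi}$ belongs to the group of gauge transformations with $U\approx1$. The components of this group are labelled by an integer, which in the present case is the winding number of $\det U(z)$ \cite{Harvey}. The same integer quantizes the noncommutative Chern-Simons level \cite{NP,BLP}.

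We can compute this winding number. In the notation of section 2, $\det e^{2\pi ig_a(\Phi)}=e^{2\pi i\Tr K_j}$ on the $j$th interval. Its winding number is
\[
\sum_j\Tr\,(K_j-K_{j+1})(z_j)=-\nu_a .
\]
Taking $f_a=g_{a-1}-g_a$, with $g_0=1$ and $g_r=0$, we find
\be
{\rm wind}(U_{2\pi})=-m_a . \label{wind}
\ee
A full rotation is thus a large gauge transformation precisely when the corresponding magnetic charge is nonzero.

With the vacuum angle written in the Lagrangian, wave functionals are invariant under all $U\approx1$, large or small. Then $e^{2\pi i\mathcal N_a}=1$, and (\ref{noether}) gives
\be
q_a=n_a+\frac\vartheta{2\pi}\,m_a,\qquad n_a,m_a\in\mathbb Z,\qquad\sum_an_a=\sum_am_a=0 . \label{final}
\ee
One could instead let the states acquire a phase $e^{-i\vartheta'{\rm wind}(U)}$. By (\ref{wind}), this only replaces $\vartheta$ by $\vartheta+\vartheta'$ in (\ref{final}), simultaneously for all $a$ and all sectors. For $U(2)$, eq.~(\ref{final}) is (\ref{witten}) with $k=\nu$, and Theorem 2 shows that every $k\neq0$ is realized by exact solutions.

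To summarize, the magnetic charges of noncommutative $U(N)$ Yang-Mills-Higgs fields are spectral flows, and so they admit no correction in $\theta$, perturbative or not. The $U(2)$ Bogomol'nyi bound is attained for every nonzero magnetic charge and every $\theta$. The conclusion reached in \cite{CS} for the power series dyon of unit charge extends, in the form (\ref{final}), to all admissible fields. We have not shown that the map from Nahm data to noncommutative solutions is one-to-one or onto. We have also not considered loop effects, or the position-dependent $\theta_{ij}$ proposed at the end of \cite{CS}.

\section*{Appendix}

\subsection*{Proof of (\ref{laws})}

{\it Cutoffs.} Let $\hat n$ be the number operator and $\chi_n=\chi(\hat n/n)$, with $\chi$ a bump function equal to 1 near 0. Then $\chi_n\to1$ strongly and $\|\partial_b\chi_n\|=O(n^{-1/2})$. So if $X$ and $\partial_bX$ are HS, the finite matrices $\chi_nX\chi_n$ converge to $X$ in HS norm together with their derivatives. The same holds for a pair $X_1,X_2$ and its curl $\partial_1X_2-\partial_2X_1$. By dominated convergence, both statements also hold in $L^2$.

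{\it Integration by parts.} At fixed $z$, suppose that $Y$ is bounded and that $X$, $D_bX$, $D_bY$ and $B_3$ are HS. Then
\be
\Tr\,(D_1X\,D_2Y-D_2X\,D_1Y)=i\Tr X[B_3,Y]. \label{parts}
\ee
By the cutoff argument it is enough to take $X=|u\rangle\langle u'|$ with $u,u'\in\cD$. In that case
\begin{align*}
\Tr D_1X\,D_2Y={}&(\Pi_2Y^\dagger u',\Pi_1u)+(\Pi_1u',\Pi_2Yu)\\
&-(\Pi_2u',Y\Pi_1u)-(\Pi_1u',Y\Pi_2u).
\end{align*}
The second line is symmetric in $1,2$. Antisymmetrizing the first and using (\ref{ccr}) twice gives $i(u',[B_3,Y]u)$, as claimed.

{\it Reduction to finite matrices.} Work on a compact interval, and choose in it a point $z_*$ where $B_3$ and $D_b\Phi$ are HS. Write
\[
A_b=A_b(z_*)+\mathsf a_b,\qquad\Phi=\Phi(z_*)+\varphi .
\]
Since $\partial_z\mathsf a_b=F_{3b}$ and $\partial_z\varphi=D_3\Phi$ are in $L^2$, the fields $\mathsf a_b$ and $\varphi$ are absolutely continuous in HS norm. Moreover $\partial_b\varphi$ and $\partial_1\mathsf a_2-\partial_2\mathsf a_1$ are in $L^2$. Indeed, they differ from $D_b\Phi(z)-D_b\Phi(z_*)$ and $B_3(z)-B_3(z_*)$ by products of bounded operators with $\mathsf a_b$ or $\varphi$.

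Replace $\mathsf a_b,\varphi$ by $\chi_n\mathsf a_b\chi_n$, $\chi_n\varphi\chi_n$. The new $A_b,\Phi$ converge uniformly to the old ones, and the new $B_i,D_i\Phi$ converge in $L^2$. For large $n$ the gap at $\mu$ persists, so $P$ and $K$ are fixed smooth functions of $\Phi$. By (\ref{chain}), $D_iP$ and $D_iK$ converge in $L^2$. Also, $P$ converges uniformly in norm and $K$ uniformly in HS norm. All the traces in (\ref{laws}) then converge in $L^1$. It therefore suffices to prove (\ref{laws}) when $\mathsf a_b$ and $\varphi$ are finite matrices. In that case $B_3$, $D_b\Phi$ and $D_bP$ are absolutely continuous in HS norm, and we may differentiate under the trace.

{\it First identity.} The Bianchi identity reads $\partial_zB_3=-D_bB_b$, and the $B_b$ are now finite matrices. Hence $\Tr(\partial_zB_3)K=\Tr B_bD_bK$. Adding $\Tr B_3\partial_zK$ gives the result.

{\it Second identity.} Write $P_i=D_iP$. These operators are off-diagonal with respect to $P$, so a product of three of them has vanishing trace. Also $[P,[P,X]]$ is the off-diagonal part of $X$. Using $\partial_zP_b=D_bP_3-i[F_{3b},P]$,
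\begin{align*}
\partial_z\omega(P)={}&i\Tr\big([P,D_1P_3]P_2-[P,D_2P_3]P_1\big)\\
&+\Tr\big([P,[F_{31},P]]P_2-[P,[F_{32},P]]P_1\big).
\end{align*}
The second line equals $-\Tr(B_2P_2+B_1P_1)$. In the first line put $X=[P,P_3]$. Then $[P,D_bP_3]=D_bX-[P_b,P_3]$, and the last term contributes only cubic traces, which vanish. By (\ref{parts}), the first line equals
\[
-\Tr X[B_3,P]=-\Tr B_3[P,X]=-\Tr B_3P_3 .
\]
This completes the proof.

\subsection*{Proof of (i)--(iv)}

The map $(Wu)(\xi)=\langle\xi|u\rangle$ is an isometry of $\cF$ into $L^2(\mathbb R^2,d^2\xi/2\pi\theta)$, and $\Op(f)=W^\dagger fW$.

For (i), approximate $f$ uniformly by functions of compact support. For these, $\Op(f)$ is a norm-convergent integral of compact operators.

For (ii), write $\Op(f)\Op(g)-\Op(fg)=W^\dagger f\,[WW^\dagger,g]\,W$. The commutator has kernel
\[
\langle\xi|\eta\rangle\,\big(g(\eta,z)-g(\xi,z)\big),\qquad|\langle\xi|\eta\rangle|=e^{-|\xi-\eta|^2/4\theta}.
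\]
By Schur's test, the region $|\xi-\eta|>R$ contributes an arbitrarily small norm when $R$ is large. At fixed $R$, the hypothesis on $g$ implies the same for the region $|\xi|+|z|>R'$ when $R'$ is large. With continuous cutoffs, what remains is a continuous kernel with compact support and compact values, and it defines a family $\approx0$.

For (iii), every derivative of $|\xi\rangle\langle\xi|$ is a finite combination, with constant coefficients, of terms $|\xi,m\rangle\langle\xi,n|$ built from displaced number states. Each family $|\xi,n\rangle$ resolves the identity, which gives the first claim. For the second, put $\hat x_\pm=\hat x_1\pm i\hat x_2$ and $\xi_\pm=\xi_1\pm i\xi_2$. Then $w^2=1+\theta+z^2+\hat x_-\hat x_+$ and $\hat x_+\Op(f)=\Op(\xi_+f)$, so
\[
\|w\Op(f)u\|^2=(1+\theta+z^2)\|\Op(f)u\|^2+\|\Op(\xi_+f)u\|^2\le C\|u\|^2 .
\]

For (iv), use $\hat x_-|\xi\rangle\langle\xi|=(\xi_-+\theta(\partial_1-i\partial_2))|\xi\rangle\langle\xi|$, where the derivatives act on $\xi$. Integrating by parts,
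\[
\hat x_-\Op(f)=\Op\big(\xi_-f-\theta(\partial_1-i\partial_2)f\big).
\]
Together with the formula for $\hat x_+$, this gives (iv) when paired with the test vectors of (\ref{weitz}), which form a core for $\Delta$. For $f=P_c$ the right side of the second formula is bounded, so $\Op(P_c)$ maps into ${\rm Dom}\,\Delta^\dagger$. For $f=R_c$, the uniform $H_0^1$ bound and (iii) show that $\Op(R_c)$ maps into ${\rm Dom}\,\Delta$. Both formulas therefore hold as operator identities.

\end{document}
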